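\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=\textup{(\arabic*)}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{qu}{Question}
\DeclareMathOperator{\WP}{WP}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Nilpotency Class and Counter Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elder, Kambites, and Ostheimer characterized the virtually abelian groups by means of blind counter automata. We give a characterization for every nilpotency class: a finitely generated group is virtually nilpotent of class at most $c$ if and only if a deterministic two-way counter machine decides its word problem in time $O(n(\log\log n)^{c-1})$. Thus the complexity of the word problem determines the class, which answers a question of Bondarenko. The proof is combinatorial and does not use Gromov's theorem. We also show that non-deterministic time $o(n\log\log n)$ forces the group to be virtually abelian.
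\end{abstract}

\maketitle

\section{Introduction}

A \emph{counter machine} is a finite automaton with a two-way read-only input head and finitely many counters, which it can increment, decrement, and test for zero. (Details are in Section~\ref{ss-machines}.) These machines are universal~\cite{Min}, and the study of their running time goes back to Fischer, Meyer, and Rosenberg~\cite{FMR}. A non-deterministic machine that reads from left to right and tests its $k$ counters only at the end is a \emph{blind $k$-counter automaton}~\cite{Gre}, also called a \emph{$\Z^k$-automaton}.

The \emph{word problem} of a finitely generated group $H$ is the language of words that represent the identity. One would like to read the structure of $H$ from the resources needed to accept this language. For example, it is context-free exactly when $H$ is virtually free~\cite{MS,Dun}, and it is a one-counter language exactly when $H$ is virtually cyclic~\cite{Her,HOT}. For several counters, the basic result is the following.

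\begin{thm}[Elder, Kambites, and Ostheimer~\cite{EKO}, 2008]\label{thm-EKO}
A $\Z^k$-automaton accepts the word problem of $H$ if and only if $H$ is virtually $\Z^m$ for some $m\le k$.
\end{thm}

\noindent The original proof passes through Gromov's theorem on polynomial growth~\cite{Gro}. Yuyama~\cite{Yuy} found a combinatorial proof, which rearranges closed paths in the automaton and ends with B.~H.~Neumann's lemma on coverings by cosets.

Virtually nilpotent groups also have a characterization by machines.

\begin{thm}[Bondarenko~\cite{Bon}, 2024]\label{thm-Bon}
A deterministic one-tape Turing machine decides the word problem of $H$ in time $O(n\log n)$ if and only if $H$ is virtually nilpotent.
\end{thm}

\noindent This bound is the same for all nilpotency classes. Time on multitape Turing machines does not see the class either, since all these word problems can be solved in real time~\cite{HR}. Bondarenko therefore asked the following~\cite[Question 2]{Bon}.

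\begin{qu}\label{qu-class}
Does the complexity of the word problem of a nilpotent group determine its nilpotency class?
\end{qu}

Passing to a subgroup of finite index does not affect the complexity, so the invariant one can hope to recover is the least class of such a subgroup. We say that $H$ is \emph{virtually nilpotent of class at most $c$} if some subgroup of finite index is nilpotent of class at most $c$. Our main theorem answers Question~\ref{qu-class} affirmatively, with time on counter machines as the measure. It makes no assumption on $H$ beyond finite generation.

\begin{thm}\label{thm-main}
Let $H$ be a finitely generated group and let $c\ge1$.
\begin{enumerate}
\item If $H$ is virtually nilpotent of class at most $c$, then a deterministic counter machine decides its word problem in time $O\bigl(n(\log\log n)^{c-1}\bigr)$.
\item Otherwise, every deterministic counter machine that accepts its word problem needs time
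\[
\Omega\Bigl(n\Bigl(\frac{\log\log n}{\log\log\log n}\Bigr)^{c}\,\Bigr).
\]
\end{enumerate}
\end{thm}

\begin{cor}
The word problem of $H$ is decided by a deterministic counter machine in time $O(n(\log\log n)^{c-1})$ if and only if $H$ is virtually nilpotent of class at most $c$. \qed
\end{cor}

For $c=1$ we obtain sharper bounds, which hold for non-deterministic machines as well.

\begin{thm}\label{thm-nondet}
Let $H$ be a finitely generated group that is not virtually abelian.
\begin{enumerate}
\item Every non-deterministic counter machine for the word problem of $H$ needs time $\Omega(n\log\log n)$.
\item Every non-deterministic one-way machine for it with $k$ counters needs time $\Omega(n^{1+2^{-Ck}})$, where $C$ is an absolute constant.
\item If $H$ is virtually nilpotent, then for every $s\ge1$ there is a deterministic one-way machine for it with $O(s)$ counters and time $O(n^{1+2^{-s}})$. If $H$ is not virtually nilpotent, then no one-way machine accepts it in polynomial time.
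\end{enumerate}
\end{thm}

\noindent For instance, the Heisenberg group has complexity $\Theta(n\log\log n)$ on two-way machines, and $n^{1+2^{-\Theta(k)}}$ on one-way machines with a large number $k$ of counters. We also obtain Theorem~\ref{thm-EKO} with unrestricted zero tests.

\begin{cor}\label{cor-linear}
A non-deterministic one-way machine with $k$ counters accepts the word problem of $H$ in linear time if and only if $H$ is virtually $\Z^m$ for some $m\le k$.
\end{cor}

\noindent This contains Theorem~\ref{thm-EKO}, because a $\Z^k$-automaton accepts each of its words along a path of linear length~\cite{BB,Gre}.

Earlier time lower bounds for word problems count configurations and compare the result with the growth of the group~\cite{Bon,SDS}. That method cannot detect the class: $\Z^4$ and the Heisenberg group have the same growth. We show instead that each additional commutator forces the machine to keep a counter at one additional order of magnitude. There are about $\log\log n$ orders of magnitude, and the machine has to work through their combinations. Our tools include crossing sequences~\cite{Hen}, the choice of a scale by averaging as in the overlap method~\cite{CA}, and a random walk form of Neumann's lemma~\cite{GMT}. Gromov's theorem is used only for the last sentence of Theorem~\ref{thm-nondet}.

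Two points remain open for class at least three.

\begin{qu}
Can the factor $\log\log\log n$ be removed from Theorem~\ref{thm-main}~(2) when $c\ge2$? Does the lower bound then hold for non-deterministic machines?
\end{qu}

\section{Preliminaries}

\subsection{Words and word problems}

Logarithms have base $2$. We always use a finite generating set $\Sigma\subseteq H$ with $1\in\Sigma=\Sigma^{-1}$. The \emph{value} of a word in $\Sigma^*$ is the product of its letters in $H$, and $\WP(H)$ is the set of words of value $1$. The formal inverse of $w$ is written $w^{-1}$. For a normal subgroup $N$, we write $u\equiv v\pmod N$ if the values of $u$ and $v$ agree in $H/N$. A \emph{random word} of length $t$ is a uniformly distributed element of $\Sigma^t$, and the \emph{density} of $A\subseteq\Sigma^t$ is $|A|/|\Sigma|^t$.

\subsection{Counter machines}\label{ss-machines}

A machine has finitely many states, a read-only tape holding the input between two endmarkers, and $k\ge1$ counters with non-negative integer values. It starts on the left endmarker with all counters zero. The available steps depend on the state, the scanned symbol, and the set of counters that are zero. A step changes the state, changes each counter by at most $1$, and moves the head by at most one square. The machine accepts by halting in an accepting state on the right endmarker. It is \emph{one-way} if the head never moves left. A \emph{configuration} consists of a head position, a state, and the counter values.

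A machine accepts a language \emph{in time $t(n)$} if it accepts exactly that language, and every accepted word of length at most $n$ has an accepting run of at most $t(n)$ steps. Our lower bounds use only this condition and hold for all large $n$. The machines in our upper bounds halt within the stated time on all inputs.

\begin{lem}\label{lem-index}
Let $H'$ be a subgroup of finite index in $H$, with any generating set. A machine for one of $\WP(H)$ and $\WP(H')$ with time $t(n)$ yields a machine for the other with time $O(t(O(n)))$. The number of counters, determinism, and the one-way property are preserved.
\end{lem}

\begin{proof}
To pass from $H$ to $H'$, treat each generator of $H'$ as a fixed non-empty word over $\Sigma$. For the converse, store in the state the coset $H'u$ of the prefix to the left of the head, where $u$ comes from a fixed transversal containing $1$. Letters permute the cosets, so this can be updated in both directions. Treat a letter $x$ leading from $H'u$ to $H'u'$ as a fixed non-empty word for $uxu'^{-1}\in H'$, and require the final coset to be $H'$.
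\end{proof}

\subsection{Visits, records, and cells}

A \emph{visit} to an interval of the input is a maximal sequence of consecutive steps taken with the head in that interval. Its \emph{entry} is its initial configuration, with the head position taken relative to the interval. Its \emph{duration} is its number of steps. We allow a counter to have the value $\infty$. Such a counter stays infinite and never tests as zero, but we still keep track of the increments applied to it.

\begin{defi}
Fix a deterministic machine and a length $T$. A \emph{record} is a finite list of items, each specifying for one visit to an interval of length $T$ the entry, the exit side and state, the net increment of each counter, and the duration. The \emph{cell} of a record is the set of words in $\Sigma^T$ on which the machine, started from each listed entry, behaves as specified.
\end{defi}

\begin{rem}\label{rem-cells}
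Two facts follow directly from the definition.
\begin{enumerate}
\item Take the record of all visits of an accepting run to some interval. Replacing the content of that interval by any word in the cell gives another accepted word. So if the machine accepts $\WP(H)$, all words in this cell have the same value.
\item If a counter value in an entry exceeds the duration of that visit, then replacing it by $\infty$ does not change the cell.
\end{enumerate}
\end{rem}

\subsection{Two facts about groups}

The first fact is a standard random walk estimate, used in~\cite{GMT} to quantify Neumann's lemma.

\begin{lem}\label{lem-walk}
The value of a random word $z$ of length $t$ lies in a given coset of a subgroup of infinite index with probability $O((t+1)^{-1/2})$. The constant depends only on $|\Sigma|$. In particular, if $g$ has an infinite conjugacy class in $H/N$, the same bound holds for the probability that $zgz^{-1}\equiv h\pmod N$, for any $h$.
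\end{lem}

\begin{proof}
It suffices to treat right cosets of a subgroup $K$. Let $f_t$ be the distribution at time $t$ of the random walk on $K\backslash H$, started at any point, and put $e_t=\|f_t\|_2^2$. The function $f_{t+1}$ is the average of the translates of $f_t$ by $\Sigma$, and $1\in\Sigma$. Hence
\[
e_t-e_{t+1}\ge|\Sigma|^{-2}\sum_{s\in\Sigma}\sum_x\bigl(f_t(xs)-f_t(x)\bigr)^2 .
\]
Let $\eta=\max f_t\ge e_t$. The graph is infinite and connected, so a simple path with at most $2/\eta$ edges joins a maximum of $f_t$ to a point where $f_t\le\eta/2$. By Cauchy--Schwarz the double sum is at least $\eta^3/8\ge e_t^3/8$. Therefore $e_t=O((t+1)^{-1/2})$. Splitting the walk at half time and using its symmetry and Cauchy--Schwarz gives the first claim. The solutions of the last equation, if there are any, form a coset of a subgroup of infinite index.
\end{proof}

We use some standard properties of finitely generated nilpotent groups (see~\cite{Seg}). They are virtually torsion-free. A torsion-free one has unique roots, has torsion-free quotients by the terms $Z_i$ of its upper central series, and embeds in its Mal'cev completion. Ordering it lexicographically along that series gives a total order invariant under left and right multiplication. A group is \emph{ICC} if all its non-trivial conjugacy classes are infinite.

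\begin{lem}\label{lem-chain}
Suppose that $H$ is not virtually nilpotent of class at most $c$. After replacing $H$ by a subgroup of finite index, there are normal subgroups $H\ne N_0\ge N_1\ge\dots\ge N_c$ such that:
\begin{enumerate}
\item each $H/N_j$ is torsion-free nilpotent or ICC, and
\item for $j\ge1$, each element outside $N_{j-1}$ has an infinite conjugacy class in $H/N_j$.
\end{enumerate}
\end{lem}

\begin{proof}
If $H$ is virtually nilpotent, we may assume that it is torsion-free nilpotent of class greater than $c$. Put $N_j=Z_{c-j}$. An element outside $N_{j-1}$ is not central in $H/N_j$. By uniqueness of roots, it does not centralize any subgroup of finite index there.

Otherwise $H$ has a non-trivial ICC quotient~\cite{DM}, and we let every $N_j$ be its kernel. We recall the argument. Finitely generated virtually nilpotent groups are finitely presented, so Zorn's lemma gives a quotient $Q$ that is not virtually nilpotent while all its proper quotients are. Suppose that $Q$ has a non-trivial finite conjugacy class. It generates a normal subgroup $D$ whose centralizer $K$ has finite index. Now $K\cap D$ is central in $K$ and $K/(K\cap D)$ is virtually nilpotent. So $Q$ is virtually nilpotent, a contradiction.
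\end{proof}

\section{Proof of the main theorem}

\subsection{The upper bound}\label{ss-upper}

By Lemma~\ref{lem-index}, we may assume that $H$ is torsion-free nilpotent of class at most $c$. Take non-commuting variables $y_s$ for $s\in\Sigma$. For $w=s_1\cdots s_n$, let $\mu_c(w)$ be the part of degree at most $c$ of $(1+y_{s_1})\cdots(1+y_{s_n})$, and let $\tau_c(w)$ be the part of degree exactly $c$. Their coefficients count scattered subwords of $w$, so they lie in $[0,n^c]$ when $n\ge1$.

By the Baker--Campbell--Hausdorff formula, $\log\mu_c(w)$ is, up to degree $c$, a Lie polynomial in the formal logarithms of the $1+y_s$. Its coefficients are fixed rational polynomials in those of $\mu_c(w)$. Substituting the Mal'cev logarithm of $s$ for the logarithm of $1+y_s$ gives the Mal'cev logarithm of the value of $w$. Thus $w\in\WP(H)$ if and only if the coefficients of $\mu_c(w)$ satisfy a fixed finite system of integer polynomial equations.

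For $\ell\ge2$, let $\beta$ be the least power of two with $\beta^2\ge\ell$. An integer of size $\ell^{O(1)}$ is \emph{stored at scale $\ell$} if its $O(1)$ digits in base $\beta$ are held in separate counters, with the sign in the state. Given $\ell$ in a counter, each of the following takes $O(\ell)$ steps:
\begin{itemize}
\item computing $\beta$, by repeated doubling;
\item converting a counter value of size $O(\ell)$ to scale $\ell$;
\item adding, subtracting, or multiplying at scale $\ell$, since a product of two digits costs $O(\beta^2)$;
\item converting from a scale $\ell'\le\ell$ to scale $\ell$, by Horner's rule.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm-main}~(1)]
By the above, it suffices to compute $\mu_c(w)$ at scale $n$. Put $\ell_i=2^{2^i}$. We describe a procedure $P_c(\ell)$, where $\ell$ is either $n$ or some $\ell_i$. Let $u$ consist of the next $\ell$ letters of the input, or of all remaining letters if there are fewer. The procedure computes $\mu_c(u)$ at scale $\ell$ and returns the head, in time $O(\ell(1+\log\log\ell)^{c-1})$.

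The procedure $P_1$ counts letters. For $c>1$, one call of $P_{c-1}$ gives $\mu_{c-1}(u)$, and it remains to find $\tau_c(u)$. Cut $u$ into consecutive \emph{$i$-segments} of length $\ell_i$, the last possibly shorter. For an $(i+1)$-segment $v$ made of the $i$-segments $v_1,\dots,v_h$, put
\[
e(v)=\tau_c(v)-\tau_c(v_1)-\dots-\tau_c(v_h).
\]
This equals the part of degree $c$ of $\mu_{c-1}(v_1)\cdots\mu_{c-1}(v_h)$. By telescoping, $\tau_c(u)$ is the sum of $\tau_c$ over the $0$-segments, plus the sum of $e(v)$ over all $i$ with $\ell_i<\ell$ and all $(i+1)$-segments $v$. The first sum takes one sweep of linear cost.

For the second sum, make one sweep for each $i$. Call $P_{c-1}(\ell_i)$ on each $i$-segment, and multiply the result into a running product for the current $(i+1)$-segment, truncated at degree $c$. Its coefficients are at most $\ell_i^{2c}$, so this is done at scale $\ell_i$ in $O(\ell_i)$ steps. At the end of an $(i+1)$-segment $v$, add each digit of each coefficient of $e(v)$ to an accumulator for that digit, without carrying, and reset the product. The accumulators stay of size $O(\ell)$. After the sweep, convert them to scale $\ell$, combine them, and add the result to the total. This takes $O(\ell)$ steps, as does computing $\min(\ell_i^2,\ell)$ for the next sweep.

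There are $O(1+\log\log\ell)$ sweeps, each of cost $O(\ell(1+\log\log\ell)^{c-2})$. All sweeps use the same counters and the recursion has depth $c$, so a fixed number of counters suffices.
\end{proof}

\subsection{Scales}

For the rest of this section, $H$ and $N_0,\dots,N_c$ are as in Lemma~\ref{lem-chain}, and we fix a deterministic machine with $k$ counters that accepts $\WP(H)$. By Lemma~\ref{lem-index}, this is no loss of generality. Implied constants may depend on $c$, $\Sigma$, and the machine.

Let $r$ be a large power of two; it will bound the average time per letter. Put $T_0=1$. For $j=1,\dots,c$, let $a_j$ be any power of two such that
\begin{equation}\label{eq-scales}
\log a_j\ge(r+\log T_{j-1})^3,\qquad\text{and put}\quad S_j=a_j^{r^2},\quad T_j=a_j^{r^4}.
\end{equation}
For $0\le j\le c$, put
\[
\rho_j=1000^{c-j+1}r,\qquad \varepsilon_j=1000^{-j-1},\qquad p_j=2^{-(\log T_j)^2}/|\Sigma|.
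\]
All estimates below are for $r\to\infty$ and are uniform in the $a_j$.

\begin{defi}
A step is \emph{$j$-busy} if, for each $i=1,\dots,j$, some counter has a value in $[a_i,a_i^{r^5})$ when the step is taken. Every step is $0$-busy. For records and words of length $T_j$ we use the following terms.
\begin{enumerate}
\item A record is \emph{small} if it has at most $\rho_j$ visits, of total duration at most $\rho_jT_j$.
\item A word in the cell of a small record is \emph{cheap} for that record if these visits, run on the word, contain at most $\varepsilon_jT_j$ steps that are $j$-busy.
\item A cell is \emph{mixed} if, for every coset of $N_j$, a fraction at least $p_j$ of its words have values outside that coset.
\end{enumerate}
Let $E_j\subseteq\Sigma^{T_j}$ be the set of words that are cheap for some small record whose cell is not mixed.
\end{defi}

Thus $E_j$ consists of the words whose value modulo $N_j$ the machine can nearly pin down while seldom using all of the first $j$ scales at once. The heart of the proof is that such words are rare.

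\begin{prop}\label{prop-key}
If $r$ is large enough, then $E_j$ has density at most $1/r$ for $j=0,\dots,c$.
\end{prop}

For $j=0$, a word can be cheap only for the empty record, whose cell is $\Sigma$. This cell is mixed, because $\Sigma$ contains $1$ and a letter outside $N_0$. So $E_0$ is empty.

Now fix $j\ge1$ and assume the proposition for $j-1$. Write
\[
a=a_j,\quad S=S_j,\quad T=T_j,\quad\rho=\rho_j,\quad p=p_{j-1},\quad m=S/T_{j-1}.
\]
By Remark~\ref{rem-cells}~(2), the small records of length $T_{j-1}$ have at most $(rT_{j-1})^{O(r)}$ different cells. By~\eqref{eq-scales}, this number is at most $a$, and so are $1/p$ and $\rho_{j-1}T_{j-1}$.

\subsection{Products of mixed cells}

A \emph{block} is an interval of length $S$. It is divided into $m$ consecutive \emph{places} of length $T_{j-1}$. A set $C_1\times\dots\times C_m\subseteq\Sigma^S$, with $C_i\subseteq\Sigma^{T_{j-1}}$, is \emph{rich} if at least $m/2$ of the $C_i$ are mixed cells of small records. The next lemma says that, on average, no value is frequent in a rich set.

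\begin{lem}\label{lem-spread}
There is a function $\varphi\colon\Sigma^S\to[0,\infty)$ with mean at most $S^{-1/5}$ such that, for every rich set $B$, at most $\sum_{x\in B}\varphi(x)$ words of $B$ have any one value modulo $N_{j-1}$.
\end{lem}

\begin{proof}
All values in this proof are taken modulo $N_{j-1}$. In each mixed cell $C$, fix a maximal family of disjoint pairs of words with different values. The unpaired words share one value, so at least $p|C|$ words have a partner.

Replacing entries by their partners in the mixed factors partitions $B$ into Boolean cubes. For uniform $x\in B$, the dimension of the cube of $x$ is a sum of independent indicators with total mean at least $pm/2$. Put $f=pm/4$. By Chebyshev's inequality, the cubes of dimension less than $f$ cover a fraction at most $2/f$ of $B$. Fix a value $g$ and a cube of dimension at least $f$.

Suppose first that $H/N_{j-1}$ is torsion-free nilpotent. We use Erd\H{o}s's argument~\cite{Erd}. Orient each pair by an invariant total order. Then the words of value $g$ form an antichain in the cube. By Sperner's theorem they make up a fraction at most $f^{-1/2}$ of it. So the constant function $\varphi=2/f+f^{-1/2}$ gives the required count.

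Suppose next that $H/N_{j-1}$ is ICC. For $x\in\Sigma^S$, let $\kappa(x)$ be the number of pairs of places $s<t$ with the following property: $x_s$ has a partner $x_s'$ in some mixed cell, $x_t$ has a partner $x_t'$ in some mixed cell, and the two single replacements give words of equal value. If $z$ is the part of $x$ between the two places, this means that $x_s'zx_t\equiv x_szx_t'$, or
\[
z\,(x_t'x_t^{-1})\,z^{-1}\equiv x_s^{-1}x_s'.
\]
There are at most $a^2$ choices of the two cells. By Lemma~\ref{lem-walk}, the mean of $\kappa$ is $O\bigl(a^2\sum_{s<t}(t-s)^{-1/2}\bigr)=O(a^2m^{3/2})$. If $x$ has $\nu$ neighbors of value $g$ in its cube, then $\binom\nu2\le\kappa(x)$, so $\nu\le1+\sqrt{2\kappa(x)}$. Each word of value $g$ in the cube is a neighbor of at least $f$ words. So $\varphi=(3+\sqrt{2\kappa})/f$ gives the required count.

In both cases the mean of $\varphi$ is $O(a^2m^{-1/4})$. This is at most $S^{-1/5}$, because $m\ge S/a$ and $a=S^{1/r^2}$.
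\end{proof}

\subsection{The induction step}

\begin{proof}[Proof of Proposition~\ref{prop-key}]
Suppose that $E_j$ has density greater than $1/r$. In a small record, replacing the entry values above $\rho T$ by $\infty$ preserves the cell and keeps cheap words cheap. Only $T^{O(r)}$ small records remain after this replacement. Hence one of them, $R$, has a cell that is not mixed and a set $A$ of cheap words of density at least $T^{-O(r)}$.

By the \emph{run} on a word of length $T$ we mean the visits started from the entries of $R$, one after another. In the run on a word of $A$, every finite counter value is at most $2\rho T<a^{r^5}$. We shall modify the words of $A$ inside the cell of $R$ so that their values modulo $N_j$ change.

\medskip\noindent\emph{Step 1: choosing blocks.}
Put $q=r^4$ and cut the interval of length $T$ into $2q$ equal sections. In the right half of each section, choose a block uniformly among those not touching the right end of the section. There are at least $T/(6q)$ choices. In each block, choose $r^2$ places independently and uniformly, and call them \emph{probes}.

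Fix $w\in A$. Its run has at most $\rho T$ steps. Averaged over the $2q$ blocks, the following expectations therefore hold:
\begin{itemize}
\item at most $3\rho S$ steps are taken in a block, and at most $3\varepsilon_jS$ of them are $j$-busy;
\item a block receives at most $6\rho$ visits, and its places receive at most $6\rho m$ visits in total.
\end{itemize}
For the second item, note that each such visit begins with a move across an end of the block or place.

A visit to a block is a sequence of visits to its places. Call a visit to a place \emph{quiet} if every finite counter value in its entry is less than $2a$. Suppose that a visit to a block contains at least two quiet visits to probes. Then its \emph{core} is the part from the start of the first of these to the start of the last. Otherwise it has no core. A visit to a place is \emph{outer} if it does not lie in a core.

Few places receive quiet outer visits. Indeed, fix a visit to a block, and list the places that it visits quietly in the order of their first quiet visits. The expected number listed before any probe appears is at most $\sum_{i=1}^m(1-i/m)^{r^2}\le m/r^2$. The same holds with time reversed. So this visit to the block contributes at most $2m/r^2+1$ such places in expectation.

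Call a place \emph{bad} if it receives a quiet outer visit, or more than $\rho_{j-1}$ visits, or more than $\rho_{j-1}T_{j-1}$ steps, or more than $\varepsilon_{j-1}T_{j-1}$ steps that are $j$-busy. The expected fraction of bad places is at most
\[
6\rho\,(2/r^2+1/m)+0.006+0.003+0.003<0.02 .
\]

Consider a place that is not bad. The record of its outer visits is small. Each outer visit starts with a finite counter value of at least $2a$ and lasts at most $a$ steps, so that counter stays in $[a,a^{r^5})$. Hence the $(j-1)$-busy steps of these visits are $j$-busy, and the content of the place is cheap for their record. Consequently, \emph{the cell of this record is mixed unless the content of the place lies in $E_{j-1}$.}

Call a block \emph{good} if it has at most $m/4$ bad places and receives at most $100\rho$ visits and $100\rho S$ steps. The expected fraction of blocks that are not good is at most $0.08+0.06+0.03<1/4$. So at least $q$ blocks are good with probability at least $1/2$. Fix the blocks and probes so that this happens for at least half of the words in $A$.

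Discard the words in which some block has more than $m/4$ places with content in $E_{j-1}$. By the induction hypothesis, they have density at most $2q\,2^mr^{-m/4}$. This is negligible compared with the density of $A$, since $m\ge\sqrt S$ and $r\log T=r^3\log S$.

For each remaining word, select $q$ good blocks. The \emph{hint} of the word is this selection together with the following list: for each visit to a selected block, in order, whether it has a core, and if so the initial and final configurations of the core. These configurations are entries of quiet visits to probes, so each has $a^{O(1)}$ possibilities. The number of hints is thus $a^{O(rq)}=T^{O(r)}$. We obtain a set $A'\subseteq A$ of words with one common hint and with density
\begin{equation}\label{eq-alpha}
\alpha\ge T^{-O(r)}=S^{-O(r^3)} .
\end{equation}
From now on we consider only the selected blocks, numbered $1,\dots,q$ from left to right. We write $x_t$ for the content of block $t$ in a word $x$.

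\medskip\noindent\emph{Step 2: words that stay in the cell.}
Let $w\in A'$. For each place of block $t$, take the cell of the record of its outer visits, and let $B_t(w)$ be the product of these cells. By Step~1, it is rich. Let $B(w)$ be the set of words $x$ that agree with $w$ outside the blocks and satisfy $x_t\in B_t(w)$ for all $t$.

Define the \emph{shortened run} on any word as follows. Run the machine from the entries of $R$. In a visit to a block for which the hint lists a core, jump to the final configuration of that core as soon as a place is entered in its initial configuration. For $x\in B(w)$, induction along the run shows that the shortened run on $x$ visits the places with exactly the records of the outer visits of $w$. The machine is deterministic, so $x$ determines $B(w)$. Hence \emph{any two of the sets $B(w)$ are equal or disjoint.}

Call a content $y$ of block $t$ \emph{admissible} if, for each core listed for this block, the machine started on $y$ in the initial configuration reaches the final configuration without leaving the block. For such $y$, let $v_t(y)$ be the integer vector that gives, for each visit of $R$, the total counter increments and the total duration of those of these cores that belong to that visit.

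If all blocks of $x\in B(w)$ are admissible, then the run on $x$ is its shortened run with the cores filled in. Such an $x$ lies in the cell of $R$ if and only if
\begin{equation}\label{eq-sum}
\sum_{t=1}^qv_t(x_t)=\sum_{t=1}^qv_t(w_t).
\end{equation}
Let $L(w)$ be the set of words in $B(w)$ that have admissible blocks and lie in the cell of $R$. It contains $w$ and depends only on $B(w)$.

\medskip\noindent\emph{Step 3: resampling.}
Let $L$ be one of the sets $L(w)$, and let $B$ be the corresponding $B(w)$. For $x\in L$ and $1\le t\le q$, choose $x^{(t)}$ uniformly among the words of $L$ that agree with $x$ to the right of block $t$. Make these choices independently. Say that $t$ is \emph{changed} if $x^{(t)}_t\not\equiv x_t\pmod{N_{j-1}}$, and that $t$ is \emph{rigid} for $x$ if it is changed with probability less than $1/2$.

Given $L$ and $x_{t+1},\dots,x_q$, all contents $x_t$ that make $t$ rigid have the same value modulo $N_{j-1}$. Choose the blocks from right to left and apply Lemma~\ref{lem-spread}. For a set $U$ of indices, this shows that the number of $x\in L$ for which all $t\in U$ are rigid is at most
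\[
\sum_{x\in B}\ \prod_{t\in U}\varphi(x_t).
\]
Now sum over the disjoint sets $B$ and over all $U$ of size $q/2$. The words of $A'$ with at least $q/2$ rigid indices have density at most $2^qS^{-q/10}$. By~\eqref{eq-alpha} and $q=r^4$, this is $o(\alpha)$.

Let $X$ be a random word of length $T$, and draw $X^{(1)},\dots,X^{(q)}$ whenever $X\in A'$. If $X$ has fewer than $q/2$ rigid indices, the expected number of changed indices is at least $q/4$. By Chebyshev's inequality,
\begin{equation}\label{eq-changed}
\Pr\bigl(X\in A'\text{ and at least $q/5$ indices are changed}\bigr)\ge(1-o(1))\,\alpha .
\end{equation}

\medskip\noindent\emph{Step 4: the changes rarely cancel.}
For $w\in A'$, form the following list: for each visit to a block, the visit of $R$ containing it, and its entry with all values above $S^2$ replaced by $\infty$. Call this list the \emph{signature} of $w$. There are $S^{O(rq)}$ signatures.

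The signature, the fixed hint, and $w_t$ determine $B_t(w)$ and $v_t$. Indeed, a visit with a core enters the block with all finite values below $2a+100\rho S\le S^2$, so its entry is listed exactly. In a visit without a core, a replaced value stays above $S^2-100\rho S$, and Remark~\ref{rem-cells}~(2) applies to each visit to a place. By~\eqref{eq-sum}, the joint distribution of the blocks of $X^{(1)},\dots,X^{(q)}$ is therefore determined by the signature and the blocks of $X$.

Fix a signature. Whenever $X$ has the same blocks as some word of $A'$ with this signature, draw the blocks of the $X^{(t)}$ from that distribution, whether or not $X\in A'$. Outside the blocks, let each $X^{(t)}$ agree with $X$. This experiment coincides with the original one when $X\in A'$ has the fixed signature. Its advantage is that the letters outside the blocks are uniform and independent of all the block contents.

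Condition on the block contents, and reveal the other letters from left to right. Let $z$ be the part of $X$ between block $t-1$ (or the left end, if $t=1$) and block $t$. Its length is at least $T/(4q)$. The congruence $X^{(t)}\equiv X\pmod{N_j}$ has the form $u'zX^{(t)}_t\equiv uzX_t$, where $u$ and $u'$ are known before $z$ is revealed. Equivalently,
\[
z\,\bigl(X_t(X_t^{(t)})^{-1}\bigr)\,z^{-1}\equiv u^{-1}u'\pmod{N_j}.
\]
If $t$ is changed, the conjugated element lies outside $N_{j-1}$. By Lemmas~\ref{lem-chain} and~\ref{lem-walk}, the conditional probability of the congruence is then $O(\sqrt{q/T})\le T^{-1/3}$.

We multiply these bounds and sum over the signatures. The probability that the event in~\eqref{eq-changed} occurs and that $X^{(t)}\equiv X\pmod{N_j}$ for all $t$ is at most $S^{O(rq)}T^{-q/15}$. Since $T=S^{r^2}$, this is $o(\alpha)$. Hence
\begin{equation}\label{eq-differ}
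\Pr\bigl(X\in A'\text{ and }X^{(t)}\not\equiv X\ (\mathrm{mod}\ N_j)\text{ for some }t\bigr)\ge\alpha/2 .
\end{equation}

\medskip\noindent\emph{Step 5: the contradiction.}
The cell of $R$ is not mixed. So its words have one common value modulo $N_j$, apart from a set $Y$ of density less than $p_j$. In the event~\eqref{eq-differ}, one of $X,X^{(1)},\dots,X^{(q)}$ lies in $Y$. The sets $L$ are disjoint, and resampling preserves the uniform distribution on each of them. So each of these $q+1$ possibilities has probability at most $p_j$, and
\[
\alpha/2\le(q+1)\,2^{-(\log T)^2}.
\]
Since $\log T\ge r^7$, this contradicts~\eqref{eq-alpha}.
\end{proof}

\subsection{The lower bound}

It remains to find scales that a fast machine seldom uses simultaneously.

\begin{proof}[Proof of Theorem~\ref{thm-main}~(2)]
Let $\delta>0$ be a small constant, let $n$ be large, and put $d=\log\log n$. Let $r$ be the least power of two with $r\ge\delta(d/\log d)^c$. Suppose that every word of $\WP(H)$ of length at most $n$ is accepted within $rn$ steps.

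Put $D=\lfloor d/(10^{c+1}\log r)\rfloor$. Choose integers $i_j\in[10^jD,\,10^jD+D)$ independently and uniformly, and define $a_j$ by $\log a_j=r^{5i_j}$. Then~\eqref{eq-scales} holds. This is clear for $j=1$, and for $j>1$ we have
\[
(r+\log T_{j-1})^3\le r^{15(i_{j-1}+1)}\le r^{5i_j}.
\]
Moreover, $\log T_c\le r^{5(10^c+1)D}\le(\log n)^{0.55}$, so $T_c=o(n)$.

Different values of $i_j$ give disjoint ranges $[a_j,a_j^{r^5})$, and at most $k$ of these ranges contain a counter value at a given step. So each step is $c$-busy with probability at most $(k/D)^c$. By the choice of $r$ and $D$, we have $r(k/D)^c=O(\delta)$.

Take a random word $w$ of length $\lfloor n/2\rfloor$ and consider the run on $ww^{-1}$. Choose an interval of length $T_c$ in $w$ uniformly; there are at least $n/3$ choices. In expectation it receives at most $6r$ visits and $3rT_c$ steps, of which $O(\delta)T_c$ are $c$-busy. If $\delta$ is small enough, then with probability at least $1/2$ its record is small and its content is cheap. By Remark~\ref{rem-cells}~(1), the cell of this record is not mixed, so the content lies in $E_c$.

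Given the scales, the content is a random word of length $T_c$. Hence $E_c$ has density at least $1/2$ for some choice of the scales. This contradicts Proposition~\ref{prop-key}.
\end{proof}

\section{Non-deterministic and one-way machines}

For non-deterministic machines we exchange two factors of a single accepted word. The next lemma is a time-bounded version, allowing zero tests, of the interchange argument used in~\cite{MSt,EKO}.

\begin{lem}\label{lem-swap}
Let a non-deterministic machine with $k$ counters accept $\WP(H)$, where $H$ is not virtually abelian. There is a constant $C_1$ with the following property. Let $r,\tau\ge1$, and suppose that every accepted word of length at most $n$ has an accepting run with at most $\tau n$ steps and $rn$ head moves. Then there are fewer than $10^4kr$ numbers $M=2^{2^i}$ with
\[
\max(\tau,C_1^r)\le M\le n^{1/9}.
\]
\end{lem}

\begin{proof}
Suppose that there are $D\ge10^4kr$ such numbers. Take a random word $w$ of length $\lfloor n/2\rfloor$, and fix a run on $ww^{-1}$ as in the hypothesis. Choose $M$ uniformly, and then choose an interval $I$ of length $M^8$ in $w$ uniformly. Cut $I$ into $M$ equal parts, and call the $M-1$ cuts \emph{checkpoints}.

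Consider three checkpoints, and let $x$ and $y$ be the two consecutive factors between them. The elements of $H$ with finite conjugacy classes form a subgroup. Its index is infinite: otherwise it would be finitely generated, and its center would have finite index in $H$. Apply Lemma~\ref{lem-walk} to this subgroup and then to the centralizer of the value of $x$. The values of $x$ and $y$ commute with probability $O(M^{-7/2})$. So with probability $1-O(M^{-1/2})$, no three checkpoints give commuting values.

The interval $I$ receives at most $6r$ visits and $3M^9$ steps in expectation. With probability at least $0.9$, it therefore receives at most $100r$ visits and $M^{10}$ steps.

The \emph{weight} of a checkpoint is the sum of $\log(2+h)/\log M$ over all its crossings and all counters whose value $h$ just after the crossing is at most $M^{11}$. For fixed $h$, the sum of these terms over all $M=2^{2^i}$ with $h\le M^{11}$ is at most $24$. So a checkpoint has expected weight at most $72kr/D$. Its expected number of crossings is at most $3r$. By Markov's inequality, with probability at least $0.8$, at least half of the checkpoints have weight at most $1/8$ and at most $100r$ crossings. Fix an outcome with all the above properties.

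Call a counter \emph{huge} in a visit to $I$ if its entry value exceeds $M^{10}$. Color each checkpoint by the list of its crossings, giving for each the direction, the state, the number of the visit to $I$, which counters are huge, and the values of the others. These values are at most $M^{11}$, and a value $h$ has a prefix code of length at most $2\log(2+h)+1$. The visit numbers form a non-decreasing sequence bounded by $100r$. So at least half of the checkpoints have a color described by $O(r)+\frac14\log M$ bits. If $C_1$ is large, there are fewer than $\sqrt M$ such colors, and three checkpoints share one.

Exchange the factors $x$ and $y$ between these three checkpoints. Consider one visit to $I$, with its huge counters set to $\infty$. Its crossing sequences at the three checkpoints are identical. By the usual cutting and pasting~\cite{Hen}, its steps can be rearranged into a visit to the modified interval with the same entry and exit. The duration and net increments are unchanged. So the huge counters, with their true values, do not reach zero and leave $I$ with the same values as before. Thus the modified word is accepted. Its value is not $1$, because the values of $x$ and $y$ do not commute. This is a contradiction.
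\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-nondet}]
For (1), apply Lemma~\ref{lem-swap} with $\tau=r=\delta\log\log n$. For large $n$ there are at least $\frac12\log\log n$ values of $M$ in the stated range, which is impossible if $\delta$ is small.

For (2), apply it with $r=2$ and $\tau=n^\epsilon$. For large $n$ there are at least $\log(1/\epsilon)-5$ values of $M$. This is impossible if $\epsilon=2^{-Ck}$ with $C=2\cdot10^4+5$.

For (3), first let $H$ be virtually nilpotent. As in Section~\ref{ss-upper}, it suffices to compute $\mu_c(w)$. Work in phases with parameter $b=2,4,8,\dots$. In phase $b$, put $\ell_i=b^{2^i}$ for $0\le i\le s$, and read the next $\ell_s$ letters, cut into $i$-segments of length $\ell_i$. Maintain truncated products $\Pi_0,\dots,\Pi_s$. Here $\Pi_0$ is $\mu_c$ of the part of the current $0$-segment read so far, stored at scale $b$. For $i<s$, the product $\Pi_{i+1}$ is $\mu_c$ of the completed $i$-segments in the current $(i+1)$-segment, stored at scale $\ell_i$.

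Each letter updates $\Pi_0$ in $O(b)$ steps. When an $i$-segment ends and $i<s$, multiply $\Pi_i$ into $\Pi_{i+1}$ and reset it, in $O(\ell_i)$ steps. When the phase or the input ends, multiply $\Pi_s\cdots\Pi_0$ into a global product. Its coefficients are at most $(2\ell_s)^c$, so it can be stored at scale $\ell_{s-1}$. Starting and ending a phase take $O(\ell_{s-1})$ steps. We always have $b\le2n^{2^{-s}}$, so the total time is $O(n^{1+2^{-s}})$. Each stored number has $O(1)$ digits, independently of $s$, so $O(s)$ counters suffice.

Finally, suppose that a one-way machine accepts $\WP(H)$ in time $t(n)$. In an accepting run on $ww^{-1}$, the state and counter values at the moment the head leaves $w$ determine the value of $w$. Hence
\begin{equation}\label{eq-growth}
\text{the ball of radius $n$ in $H$ has $O(t(2n)^k)$ elements.}
\end{equation}
If $t$ is a polynomial, then $H$ is virtually nilpotent by Gromov's theorem~\cite{Gro}.
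\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-linear}]
If such a machine exists, then $H$ is virtually $\Z^m$ for some $m$ by Theorem~\ref{thm-nondet}~(1), and $m\le k$ by~\eqref{eq-growth}. Conversely, $m$ counters with their signs kept in the state decide $\WP(\Z^m)$ in linear time, and Lemma~\ref{lem-index} applies.
\end{proof}

\end{document}
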